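# Fault-Tolerant ST-Diameter Oracles with Stretch 1+ε and Near-Optimal Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Bilò, Choudhary, Cohen, Friedrich, Krogmann and Schirneck showed that a distance oracle with stretch σ under f edge failures yields a fault-tolerant ST-diameter oracle with stretch 1+3σ. We improve this to (1+ε)σ. We also construct a (1+ε)-approximate single-source distance oracle with near-linear space and polylogarithmic query time for every constant f.

For every constant f ≥ 2 and polynomially bounded weights, these results and a matching lower bound determine the space complexity of ST-diameter oracles up to polylogarithmic factors. It is n·min(|S|,|T|) for every fixed stretch strictly between 1 and 3, and n for every fixed stretch above 3.

## 1. Introduction

Let $G=(V,E)$ be a connected simple undirected graph with positive edge weights, $n\ge4$ vertices and $m$ edges. Write $d$ for distance in $G$ and $d_F$ for distance in $G-F$. For nonempty $S,T\subseteq V$, put
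$$D_F=\max_{s\in S,\,t\in T}d_F(s,t),\qquad D=D_\emptyset .$$

An *ST-diameter oracle* with sensitivity $f$ and stretch $\alpha$ receives $F\subseteq E$ with $|F|\le f$ and returns a value in $[D_F,\alpha D_F]$. A *distance sensitivity oracle* ($f$-DSO) with stretch $\sigma$ receives $(u,v,F)$ and returns a value in $[d_F(u,v),\sigma d_F(u,v)]$. In a *single-source* $f$-DSO, $u$ is fixed. Space is measured in words, each holding an index or a distance.

### 1.1 Previous results

The main theorem of Bilò et al. [1] starts from an $f$-DSO with stretch $\sigma$, space $\mathsf S$, query time $\mathsf Q$ and preprocessing time $\mathsf P$. It gives an ST-diameter oracle with stretch $1+3\sigma$ and preprocessing time $\mathsf P+\tilde O(mn+n|S||T|)$, in two variants:

- **(i)** space $\mathsf S+O(n^2)$ and query time $O(f^2(\log f+\mathsf Q))$;
- **(ii)** for $f\le\log_2 n$, space $\mathsf S+O(2^{f/2}n^{3/2}\sqrt{\log n})$ and query time $O(f^2(2^f+\mathsf Q))$.

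Even an exact DSO therefore gives stretch 4. From single-source DSOs, [1] obtains stretch $2+5\sigma$ in general and $1+2\sigma$ when $|S|=1$.

Hiken, Kirkpatrick, Nogler and Vassilevska Williams [2] recently obtained essentially tight diameter and eccentricity oracles for a *single* failure. For multiple failures, compact exact diameter oracles are known for unweighted graphs of small diameter [3]. The DSO of Haeupler, Long, Roeyskoe and Saranurak [4] can also be used in the reductions of [1]. It has stretch $O(r^4)$, space $\tilde O(f^4n^{1+1/r})$ and query time $\tilde O(f^5n^{1/r})$.

The table compares our results with the best previous bounds we know for constant $f\ge2$, polynomial integer weights and polylogarithmic query time. Entries are (stretch, space).

| Problem | Previous | This paper |
|---|---|---|
| ST-diameter | $4,\ \tilde O(n^2)$ [1,5] | $1+\varepsilon,\ \tilde O(n\min(\lvert S\rvert,\lvert T\rvert))$ |
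| ST-diameter | $10f+7,\ \tilde O(n)$ [1,6] | $3+\varepsilon,\ \tilde O(n)$ |
| Diameter | $2,\ \tilde O(n^2)$ [1,5] | $1+\varepsilon,\ \tilde O(n^2)$ |
| Diameter | $f+2,\ \tilde O(n)$ [3] | $2+\varepsilon,\ \tilde O(n)$ |
| Single-source DSO, $f=2$ | $1+\varepsilon,\ \tilde O(n^{3/2})$ [7] | $1+\varepsilon,\ \tilde O(n)$ |
| Single-source DSO, $f\ge2$ | $1,\ \tilde O(n^2)$ [5] or $2f+1,\ \tilde O(n)$ [6] | $1+\varepsilon,\ \tilde O(n)$ |

### 1.2 New results

Throughout, $0<\varepsilon\le1$, and $\lambda$ denotes a quantity bounded by
$$(f\varepsilon^{-1}\log n)^{O(f)}.$$
The absolute constant in the exponent may change between occurrences. For fixed $\varepsilon$, this is polylogarithmic when $f$ is constant, and $n^{o(1)}$ when $f=o(\log n/\log\log n)$.

**Theorem 1 (main theorem).** There is a data structure of size $O(n)+\lambda|S||T|$ with the following property. Given $F$ with $|F|\le f$, it returns in time $\lambda$ a list of $(2f/\varepsilon)^{O(f)}$ pairs from $S\times T$, one of which satisfies $d_F(s,t)\ge D_F/(1+\varepsilon)$.

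Consequently, any $f$-DSO with stretch $\sigma$ on the pairs $S\times T$ yields an ST-diameter oracle with stretch $(1+\varepsilon)\sigma$, space $\mathsf S+O(n)+\lambda|S||T|$ and query time $\lambda+(2f/\varepsilon)^{O(f)}\mathsf Q$.

**Theorem 2.** For weights in $[1,W]$, there is a single-source $f$-DSO with stretch $1+\varepsilon$, space $\lambda n\log(nW)$ and query time $\lambda\log(nW)$.

Das and Gupta [7] ask for such oracles with subquadratic space and obtain one for $f=2$. Theorem 2 answers the question for every constant $f$.

**Theorem 3.** For weights in $[1,W]$, there are ST-diameter oracles with query time $\lambda\log(nW)$ and

- **(a)** stretch $1+\varepsilon$ and space $\lambda n\min(|S|,|T|)\log(nW)$;
- **(b)** stretch $3+\varepsilon$ and space $\lambda n\log(nW)$;
- **(c)** if $S=T$, stretch $2+\varepsilon$ and space $\lambda n\log(nW)$.

**Theorem 4.** Let $f\ge2$ and prescribe sizes $1\le |S|,|T|\le n/6$. For every fixed $\alpha<3$, an ST-diameter oracle with stretch $\alpha$ needs $\Omega(n\min(|S|,|T|))$ bits on some $n$-vertex graph with integer weights $O(n)$. Any finite stretch needs $\Omega(n)$ bits. Both bounds hold regardless of query time.

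Thus, for constant $f\ge2$, constant $\varepsilon$ and polynomial weights, the space in Theorem 3(a,b) is optimal up to polylogarithmic factors. The constant 3 in (b) cannot be lowered. Neither can the constant 2 in (c), because stretch below 2 for the weighted diameter requires $\Omega(m)$ bits [3].

The structures in Theorems 1–3 always answer correctly. Their expected preprocessing time is $(n/\varepsilon)^{O(f)}$, excluding any black-box DSO. This is polynomial for fixed $f$, but slower than the reduction in [1]. The following simpler result has fast preprocessing for all $f$.

**Theorem 5.** For every $f$, an $f$-DSO yields ST-diameter oracles with

- **(a)** stretch $\sigma+2$, space $\mathsf S+O(n^2)$, query time $O(f^2(\log f+\mathsf Q))$ and preprocessing time $\mathsf P+\tilde O(mn)$;
- **(b)** stretch $\sigma+4$, space $\mathsf S+O(n)$, query time $O(f^2\mathsf Q)$ and preprocessing time $\mathsf P+\tilde O(m)$.

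Part (a) has strictly better stretch than variant (i) of [1] and is no worse in any parameter. Part (b) dominates both variants when $\sigma\ge3/2$.

### 1.3 Approach and credit

We partition $G$ into trees of small diameter so that every short path meets few trees. A failure set breaks the trees it touches into $O(f)$ intervals, called blocks, and is encoded as a point in $O(f)$ dimensions.

The key step is Lemma 9. For any family of failure sets, it finds a box that contains a $1/\lambda$ fraction of the family. Suitable paths that survive *any* failure set in this box can be rerouted to survive most members of a fixed subfamily. Greedy covering by such boxes gives Theorems 1 and 2.

Several ingredients are borrowed:

- The partition is Filtser's strong sparse partition [8], based on the exponential shifts of Miller, Peng and Xu [9].
- Representing broken trees by intervals is standard in connectivity oracles [10].
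- Routing paths through the neighbourhoods of failures, and searching a small auxiliary graph, follows Chechik, Cohen, Fiat and Kaplan [11].
- Conditioning on popular elements is familiar from sunflower arguments [12].
- Theorem 5 refines the shortest-path-tree arguments of [1].

## 2. Broken trees and the proof of Theorem 5

List the vertices of a rooted tree in preorder. The vertices below any tree edge form an interval. For each failed tree edge, *cut* the list immediately before and immediately after that interval.

**Lemma 6.** Each resulting interval lies in one component of the tree minus $F$.

*Proof.* If the tree path between $u$ and $v$ contains a failed edge, exactly one of $u,v$ is below that edge. A cut therefore separates them. ∎

There are at most $2f+1$ intervals. From stored parents, preorder numbers and subtree sizes, they can be found by sorting in time $O(f\log(2f))$. The same sweep identifies the intervals in the root's component, namely those below no failed edge.

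A linear-space range-minimum structure [13] gives, in constant time, the vertex of $S$ (or of $T$) of least weighted depth in an interval, if there is one.

*Proof of Theorem 5(b).* Fix $s_0\in S$ and $t_0\in T$, and store shortest-path trees rooted at them. Put
$$D'=\max\Big\{\max_{t\in T}d(s_0,t),\ \max_{s\in S}d(s,t_0)\Big\}\le D .$$
Given $F$, choose one vertex of $S$ from each interval of the tree of $t_0$ that contains one. Call the chosen set $S'$. Define $T'\subseteq T$ symmetrically from the tree of $s_0$.

Every $s\in S$ is joined to some $s'\in S'$ by a surviving tree path. Both have depth at most $D'$, so $d_F(s,s')\le2D'$. The same holds for $T$. Hence
$$D_F\le4D'+\max_{(s',t')\in S'\times T'}d_F(s',t').\tag{1}$$
Return $4D'$ plus the largest DSO estimate on these $O(f^2)$ pairs. The result lies between $D_F$ and $(4+\sigma)D_F$. ∎

*Proof of Theorem 5(a).* Store $D$ and a shortest-path tree from every vertex. Let $V(F)$ be the set of endpoints of failed edges. For $u\in V(F)$, let $s_u\in S$ and $t_u\in T$ have least depth in the root component of the tree of $u$ minus $F$, when such vertices exist.

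Return $2D$ plus the largest DSO estimate on the pairs $(s_u,t_v)$ with $u,v\in V(F)$. An empty maximum is 0. The result is at most $(2+\sigma)D_F$, and the resource bounds follow from the discussion above.

For the lower estimate, assume $D_F>D$ and let $(s,t)$ attain $D_F$. A shortest $s$–$t$ path in $G$ then meets $V(F)$. Let $u,v\in V(F)$ be nearest in $G$ to $s$ and $t$, respectively. Then $d(s,u)+d(v,t)\le D$.

Since weights are positive, the path from $s$ to $u$ in the tree of $u$ contains no other vertex of $V(F)$, so it survives. Thus $s_u$ exists and $d_F(s,s_u)\le2d(s,u)$. Likewise $d_F(t,t_v)\le2d(t,v)$. Therefore $D_F\le2D+d_F(s_u,t_v)$. ∎

## 3. Clusters, blocks and boxes

Fix $\delta>0$ and a positive integer $N\le(2f/\varepsilon)^{O(1)}$, to be chosen later. Put
$$\Lambda=N\delta,\qquad k=3f .$$
The weighted length of a path $\pi$ is $|\pi|$.

The answers for $F=\emptyset$ are stored explicitly. From now on, a *failure set* is a nonempty set of at most $f$ edges. There are at most $n^{2f}$ failure sets.

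**Lemma 7 (after [8,9]).** In expected polynomial time, $V$ can be partitioned into clusters such that:

- each cluster is spanned by a tree in $G$ of diameter at most $\delta$;
- every path of length at most $\Lambda$ meets at most $h=O(N\log^2n)$ clusters.

*Proof.* Draw independent exponential variables $r_c$, for $c\in V$, with rate $\beta=6\ln n/\delta$. Assign $v$ to the centre $c$ with the largest *score* $r_c-d(c,v)$. Almost surely there are no ties.

If $v$ is assigned to $c$, the triangle inequality shows that every vertex on a shortest $c$–$v$ path is too. Also $d(c,v)\le r_c$, because the score of $v$ at itself is nonnegative. With probability at least $1-n^{-2}$, all $r_c\le\delta/2$. Shortest-path trees from the centres then give the first property.

Put $R=\ln2/(2\beta)$ and $\ell=\lceil3\log_2n\rceil$. If the cluster of $c$ meets the ball of radius $R$ about $v$, then the score of $c$ at $v$ is within $2R$ of the maximum.

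Suppose $n>\ell$. Condition on the $(\ell+1)$-st largest score $Z$ at $v$ and on which $\ell$ centres have larger scores. By memorylessness, each of these scores independently exceeds $Z+2R$ with probability at least $e^{-2\beta R}=1/2$. If one does, the ball meets at most $\ell$ clusters. So with probability at least $1-n^{-2}$, every such ball meets at most $\ell$ clusters. This is trivial if $n\le\ell$.

Both events can be checked, and we repeat until both hold. The vertices of a path of length at most $\Lambda$ are covered by at most $1+\Lambda/R=O(N\log n)$ such balls. ∎

Identify $V$ with $[n]=\{1,\dots,n\}$ by listing the clusters consecutively, each in the preorder of its tree.

### Blocks

A failure set $F$ *hits* a cluster if the cluster contains an endpoint of a failed edge. Cut each hit cluster as in Section 2. The resulting intervals are the *blocks* of $F$. The first vertex of a block is a *start* of $F$.

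A failed tree edge hits one cluster and makes at most two cuts. Any other failed edge hits at most two clusters and makes no cut. Hence there are at most $k$ blocks. We use two facts.

- **(B1)** The blocks partition the hit clusters. In particular, $F$ hits a cluster if and only if that cluster contains a start of $F$.
- **(B2)** If $u\le v$ lie in one cluster and $(u,v]$ contains no start of $F$, then $d_F(u,v)\le\delta$. In particular, this holds for two vertices of one block.

For (B2), either the cluster is not hit and its tree is intact, or Lemma 6 applies.

### Boxes

List the blocks from left to right as $I_1(F),\dots,I_k(F)$. Encode edges by their endpoints as integers in $[n^2]$, and list the failed edges in increasing order as $e_1(F),\dots,e_f(F)$. Pad each list by repeating its last entry.

The *code* of $F$ is the point of $[n^2]^{7f}$ with coordinates $e_i(F)$, $\min I_j(F)$ and $\max I_j(F)$. It is computable in time $O(f\log(2f))$ from $O(n)$ stored words.

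A *box* is a product of integer intervals. We write $F\in B$ if the code of $F$ lies in $B$. For a fixed edge $e$, vertex $x$ and interval $J$, each of the conditions
$$e_i(F)=e,\qquad x\in I_j(F),\qquad I_j(F)\subseteq J$$
defines a box. So does any conjunction of them.

**Lemma 8 (box lookup).** Any $M\le\lambda n^2$ labelled boxes in $[n^2]^{O(f)}$ can be stored in space $\lambda M$ with the following guarantee. Given a point, one can find in time $\lambda$ the least label of a box containing it, or report that there is none.

*Proof.* Each interval is a union of $O(\log n)$ dyadic intervals. So each box is a union of at most $\lambda$ products of dyadic intervals. Store the products that occur in a sorted table, each with its least label. A point lies in at most $\lambda$ dyadic products, and we look up each one by binary search. ∎

## 4. The transfer lemma

Put $p=1/(8k)$.

**Lemma 9.** For every nonempty family $\mathcal F$ of failure sets, there are a subfamily $\mathcal R\subseteq\mathcal F$, a set $A\subseteq[k]$ and a box $B$ such that at least $|\mathcal F|/\lambda$ members of $\mathcal R$ lie in $B$.

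Moreover, let $F'$ be uniformly random in $\mathcal R$. The following hold for **every** failure set $F\in B$, whether or not $F\in\mathcal F$.

- **(a)** If $a\in A$ and $x\in I_a(F)$, then $\Pr[x\in I_a(F')]\ge p$.
- **(b)** Let $\pi$ be a $u$–$v$ path in $G-F$ with $|\pi|\le\Lambda$ and with no interior vertex in $\bigcup_{a\in A}I_a(F)$. Then there is a union $Y$ of at most $\lambda$ boxes such that $\Pr[F'\in Y]\ge1-p/2$, and every failure set $F''\in Y$ satisfies $d_{F''}(u,v)\le|\pi|+k\delta$.

*Proof.* Set
$$\theta=\frac1{32k^2},\qquad \rho=\frac1{256k^4h}.$$

**Step 1: pinning.** Regard a failure set $F$ as having $f+k=4f$ *slots*, whose contents are the sets $\{e_i(F)\}$ and $I_j(F)$. Start with $\mathcal R=\mathcal F$ and no slot pinned.

Suppose that some unpinned slot contains a fixed element $z$ for more than a $\rho$ fraction of $\mathcal R$. Then *pin* that slot to $z$, and discard the members for which that slot does not contain $z$. Repeat while this is possible. Each slot is pinned at most once, so at the end:

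- $|\mathcal R|\ge\rho^{4f}|\mathcal F|$;
- each pinned slot contains its pin for every member of $\mathcal R$;
- each unpinned slot of $F'$ contains any given element with probability at most $\rho$.

Let $A$ index the pinned block slots, and let $z_a$ be the pin of slot $a\in A$. The family $\mathcal R$ is now fixed.

**Step 2: intervals for pinned blocks.** For $a\in A$, define
$$J_a=\{x:\Pr[x\in I_a(F')]\ge p\}.$$
Every $I_a(F')$ is an interval containing $z_a$. Hence this probability is nonincreasing as $x$ moves away from $z_a$ in either direction, and $J_a$ is an interval containing $z_a$.

If $I_a(F')\not\subseteq J_a$, then $I_a(F')$ contains one of the two integers adjacent to $J_a$. Therefore
$$\Pr[I_a(F')\not\subseteq J_a]\le2p.\tag{2}$$

**Step 3: intervals for unpinned blocks.** Define a measure on $[n]$ by
$$\mu(x)=\sum_{j=1}^k\Pr[\min I_j(F')=x].$$
Its total mass is $k$. A set $X$ contains a start of $F'$ with probability at most $\mu(X)$.

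For $j\notin A$,
$$\mathbb E\,\mu(I_j(F'))=\sum_x\mu(x)\Pr[x\in I_j(F')]\le k\rho .$$
Markov's inequality gives
$$\Pr[\mu(I_j(F'))>\theta/2]\le 2k\rho/\theta\le2p.\tag{3}$$

Let $M(x)=\mu(\{1,\dots,x\})$, with $M(0)=0$. For integers $0\le i\le2k/\theta=64k^3$, define the *window*
$$K_i=\{x: M(x-1)\ge i\theta/2\ \text{ and }\ M(x)\le(i+2)\theta/2\}.$$
Each window is a possibly empty interval of mass at most $\theta$. Every interval $[l,r]$ of mass at most $\theta/2$ lies in the window with $i=\lfloor2M(l-1)/\theta\rfloor$.

By (2) and (3), at least a fraction $1-2pk=3/4$ of $\mathcal R$ has every pinned block inside its $J_a$ and every unpinned block inside some window. By pigeonhole, we can fix a window $J_j$ for each $j\notin A$ such that
$$\Pr[I_j(F')\subseteq J_j\text{ for all }j\in[k]]\ge\tfrac34(64k^3+1)^{-k}.$$

**Step 4: the box.** Define $B$ by the following conditions on $F$:

- every pinned slot contains its pin;
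- $I_j(F)\subseteq J_j$ for all $j\in[k]$.

At least $\frac34(64k^3+1)^{-k}\rho^{4f}|\mathcal F|\ge|\mathcal F|/\lambda$ members of $\mathcal R$ lie in $B$. Property (a) is immediate from the definition of $J_a$.

**Step 5: rerouting a path.** Let $F\in B$ and $\pi$ be as in (b). The case $u=v$ is trivial, so assume $u\ne v$.

Walk along $\pi$ from $u$. On reaching an interior vertex that lies in a block of $F$, *jump* to the last interior vertex of $\pi$ in that block, possibly the same vertex. Then continue along $\pi$.

This produces at most $k$ jumps and at most $k+1$ edge-disjoint subpaths, which we call *legs*. Each leg has at least one edge, and its interior vertices lie in clusters not hit by $F$. By the hypothesis on $\pi$, both ends of each jump lie in a block $I_j(F)$ with $j\notin A$.

Define $Y$ by the following conditions on a failure set $F''$.

1. No start of $F''$ lies in a cluster containing an interior vertex of a leg.
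2. No edge that forms a leg by itself belongs to $F''$.
3. No start of $F''$ lies in the closed interval between the two ends of a jump.

Each start coordinate must avoid at most $h+k$ fixed intervals. Each edge coordinate must avoid at most $k+1$ fixed values. So $Y$ is a union of at most $(h+k+1)^k(k+2)^f\le\lambda$ boxes.

Let $F''\in Y$. One-edge legs survive by condition 2. Every edge of a longer leg has an endpoint in a cluster not hit by $F''$, by condition 1 and (B1), so it survives too. By condition 3 and (B2), the ends of each jump are at distance at most $\delta$ in $G-F''$. Thus $d_{F''}(u,v)\le|\pi|+k\delta$.

**Step 6: the probability of $Y$.** We bound the probability that $F'$ violates each condition.

*Condition 1.* Let $C$ be one of the at most $h$ clusters concerned. It is not hit by $F$, and $z_a\in I_a(F)$ for all $a\in A$. So $C$ contains no pin $z_a$. Every block lies within one cluster, so no pinned block of $F'$ meets $C$. If $F'$ hits $C$, the first vertex of $C$ must therefore lie in an unpinned block of $F'$. This has probability at most $k\rho$.

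*Condition 2.* An edge of $\pi$ is not in $F$, so it is not the pin of any edge slot. It belongs to $F'$ with probability at most $f\rho$.

*Condition 3.* The interval of a jump lies in some $I_j(F)\subseteq J_j$ with $j\notin A$. It contains a start of $F'$ with probability at most $\mu(J_j)\le\theta$.

Altogether,
$$\Pr[F'\notin Y]\le hk\rho+(k+1)f\rho+k\theta\le\frac1{128k^2}+\frac1{32k}\le\frac p2 .\qquad∎$$

## 5. Finding an almost farthest pair

Write $\bar d_F=\min(d_F,\Lambda)$ and $\langle x\rangle=\delta\lfloor\min(x,\Lambda)/\delta\rfloor$. Distance to a set means distance to its nearest vertex.

The *type of $F$ for $(s,t)$* is $(\tau,\varphi)$, where
$$\tau=\langle d_F(s,t)\rangle,\qquad \varphi_j=\langle d_F(s,I_j(F))\rangle\quad(j\in[k]).$$
There are at most $(N+1)^{k+1}$ possible types. By (B2),
$$\varphi_j\le\bar d_F(s,x)\le\varphi_j+2\delta\qquad\text{for all }x\in I_j(F).\tag{4}$$

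Call a vector $\varphi$ *consistent with $F$* if
$$\varphi_b\le\varphi_a+d_F(x,y)+2\delta\qquad\text{for all }a,b\in[k],\ x\in I_a(F),\ y\in I_b(F).$$
If $F$ has type $(\tau,\varphi)$ for some pair, then $\varphi$ is consistent with $F$, by (4) and the triangle inequality.

Consistency does not depend on the pair. This will allow one pair to stand in for another.

**Lemma 10.** For every pair $(s,t)$ and type $(\tau,\varphi)$, there is a collection of at most $\lambda$ boxes such that:

1. every failure set of type $(\tau,\varphi)$ for $(s,t)$ lies in one of the boxes;
2. if a failure set $F$ lies in one of the boxes and $\varphi$ is consistent with $F$, then $d_F(s,t)\ge\tau-(2k+4)\delta$.

*Proof.* Start with all failure sets of this type for $(s,t)$. Apply Lemma 9, keep its box, remove the failure sets in that box, and repeat on the remainder. Each round removes at least a $1/\lambda$ fraction. There are at most $n^{2f}$ failure sets, so $O(\lambda f\log n)$ rounds suffice. This is again a bound of the form $\lambda$, and property 1 holds.

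For property 2, let $(\mathcal R,A,B)$ come from one round. Let $F\in B$, with $\varphi$ consistent with $F$. Since $\tau\le\Lambda$, we may assume $d_F(s,t)\le\Lambda$. Let $\pi$ be a shortest $s$–$t$ path in $G-F$, and put $U=\bigcup_{a\in A}I_a(F)$.

If $\pi$ avoids $U$, Lemma 9(b) gives some $F'\in\mathcal R$ with $\tau\le d_{F'}(s,t)\le|\pi|+k\delta$, and we are done.

Otherwise, let $x\in I_a(F)$ and $y\in I_b(F)$, with $a,b\in A$, be the first and last vertices of $\pi$ in $U$.

Apply Lemma 9(a) to $x$ and Lemma 9(b) to $\pi[s,x]$. The two events have probabilities at least $p$ and $1-p/2$, so they intersect. Hence some $F_1\in\mathcal R$ has $x\in I_a(F_1)$ and $d_{F_1}(s,x)\le|\pi[s,x]|+k\delta$. By (4) for $F_1$,
$$\varphi_a\le|\pi[s,x]|+k\delta.\tag{5}$$

In the same way, some $F_2\in\mathcal R$ has $y\in I_b(F_2)$ and $d_{F_2}(y,t)\le|\pi[y,t]|+k\delta$. By (4) for $F_2$,
$$\tau\le\bar d_{F_2}(s,y)+d_{F_2}(y,t)\le\varphi_b+|\pi[y,t]|+(k+2)\delta.\tag{6}$$

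Finally, consistency with $F$ gives
$$\varphi_b\le\varphi_a+|\pi[x,y]|+2\delta.\tag{7}$$
Combining (5)–(7) yields $\tau\le|\pi|+(2k+4)\delta$. ∎

*Proof of Theorem 1.* If $D=0$, then $S=T$ is a single vertex and there is nothing to prove. Otherwise choose
$$\delta=\frac{\varepsilon D}{2(2k+5)},\qquad N=\left\lceil\frac{16(2k+5)}{\varepsilon^2}\right\rceil,$$
so that $\Lambda\ge8D/\varepsilon$.

For each type, build one lookup structure from Lemma 8. It holds the boxes of Lemma 10 for that type and all pairs in $S\times T$. Each box is labelled by its pair, with pairs ordered arbitrarily. Also store the two trees from the proof of Theorem 5(b). The total space is $O(n)+\lambda|S||T|$.

Given $F$, query each type's structure with the code of $F$, and list the returned pair if there is one. Add the $O(f^2)$ pairs of $S'\times T'$ from (1). This takes time $\lambda$ and lists at most $(N+1)^{k+1}+O(f^2)=(2f/\varepsilon)^{O(f)}$ pairs.

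*Case $D_F\le\Lambda$.* Let $(s^*,t^*)$ attain $D_F$, and let $(\tau,\varphi)$ be the type of $F$ for this pair. Then $\tau\ge D_F-\delta$, and $\varphi$ is consistent with $F$.

By Lemma 10(1), the structure for this type returns some pair $(s,t)$, possibly different from $(s^*,t^*)$. By Lemma 10(2),
$$d_F(s,t)\ge D_F-(2k+5)\delta=D_F-\varepsilon D/2\ge(1-\varepsilon/2)D_F .$$

*Case $D_F>\Lambda$.* By (1), some listed pair has $d_F(s,t)\ge D_F-4D\ge(1-\varepsilon/2)D_F$. If $D_F=\infty$, then (1) shows that some listed pair is disconnected.

Since $1-\varepsilon/2\ge1/(1+\varepsilon)$, the list has the claimed property. For the reduction, return $1+\varepsilon$ times the largest DSO estimate on the list. This value lies in $[D_F,(1+\varepsilon)\sigma D_F]$. ∎

## 6. A single-source oracle in near-linear space

Fix a source $s$ and put $I_0(F)=\{s\}$. We first work at one scale $\Lambda=N\delta$.

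A *record* is a tuple $(a,y,c,B')$, where $a\in\{0,\dots,k\}$, $y\in V$, $c\ge0$ and $B'$ is a box, such that
$$d_F(I_a(F),y)\le c\qquad\text{for every failure set }F\in B'.\tag{8}$$
We call $y$ its *target*. The record *serves* $F$ if $F\in B'$ and
$$d_F(s,I_a(F))<d_F(s,y),\qquad d_F(s,I_a(F))+c\le d_F(s,y)+(k+2)\delta.\tag{9}$$

**Lemma 11.** For each $y\ne s$, there are at most $\lambda$ records with target $y$ that together serve every failure set $F$ with $d_F(s,y)\le\Lambda$.

*Proof.* Classify these failure sets by their type for $(s,y)$ and by the index set
$$H=\{j\in[k]:d_F(s,I_j(F))<d_F(s,y)\}.$$
There are at most $2^k(N+1)^{k+1}\le\lambda$ classes. By greedy covering as in Lemma 10, it suffices to serve a $1/\lambda$ fraction of any nonempty subfamily $\mathcal F$ of a class with one record.

Apply Lemma 9 to $\mathcal F$ and choose $F_0\in\mathcal R$ lying in $B$. Let $\pi$ be a shortest $s$–$y$ path in $G-F_0$. Let $x$ be the last vertex of $\pi$, other than $y$, that lies in $I_a(F_0)$ for some $a\in A\cup\{0\}$. Such a vertex exists because $s$ qualifies. Fix this $a$ and put
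$$c=|\pi[x,y]|+k\delta .$$

Lemma 9(b) applies to $\pi[x,y]$ and gives a union of boxes $Y$. The event $x\in I_a(F')$ has probability at least $p$, by Lemma 9(a), or trivially if $a=0$. So at least a $p/2$ fraction of $\mathcal R$ lies in $Y$ and satisfies this event.

Intersect each box of $Y$ with the condition $x\in I_a(\cdot)$. One of the resulting boxes, $B'$, contains at least $|\mathcal F|/\lambda$ members of $\mathcal F$. Every failure set $F\in B'$ has $x\in I_a(F)$ and $d_F(x,y)\le c$. Thus $(a,y,c,B')$ is a record.

We check that it serves each $F\in\mathcal F$ lying in $B'$. If $a=0$, the first inequality of (9) is trivial. Otherwise, positivity of the weights gives
$$d_{F_0}(s,I_a(F_0))\le d_{F_0}(s,x)<d_{F_0}(s,y).$$
Hence $a\in H$, and the first inequality holds throughout the class.

For the second inequality, $F$ and $F_0$ have the same type, and the distances concerned are at most $\Lambda$. Therefore
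$$d_F(s,I_a(F))\le|\pi[s,x]|+\delta,\qquad |\pi|\le d_F(s,y)+\delta .$$
It follows that
$$d_F(s,I_a(F))+c\le|\pi|+(k+1)\delta\le d_F(s,y)+(k+2)\delta .\qquad∎$$

*Proof of Theorem 2.* Take the at most $\lambda n$ records given by Lemma 11 for all targets. Consider a query $(t,F)$ with $t\ne s$. Abbreviate $I_j=I_j(F)$ and put $I_{k+1}=\{t\}$.

For $0\le a\le k$ and $1\le b\le k+1$, let $c_{ab}$ be the least $c$ among the records $(a,y,c,B')$ with $F\in B'$ and $y\in I_b$. Put $c_{ab}=\infty$ if there is none.

For a fixed record and fixed $b$, these conditions define a box for the code of $F$ extended by the coordinate $t$. One structure from Lemma 8 for each $(a,b)$ therefore gives all the $c_{ab}$ in time $\lambda$, using total space $\lambda n$.

Form a digraph on $\{0,\dots,k+1\}$ in which the arc $a\to b$ has length $c_{ab}+\delta$. Let $\Delta$ be its distance from the set $Z=\{a:s\in I_a\}$ to $k+1$. For the analysis, put $g_j=d_F(s,I_j)$, so that $Z=\{j:g_j=0\}$.

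*Lower estimate.* By (8) and (B2), $g_b\le g_a+\delta+c_{ab}$ for every arc. Hence $\Delta\ge g_{k+1}=d_F(s,t)$.

*Upper estimate.* Suppose $0<g_b\le\Lambda$, and let $y\in I_b$ be nearest to $s$ in $G-F$. Some record with target $y$ serves $F$. By (9), there is an index $a$ with
$$g_a<g_b,\qquad c_{ab}+\delta\le g_b-g_a+(k+3)\delta .$$
If $d_F(s,t)\le\Lambda$, follow these arcs backwards from $k+1$. The values $g$ strictly decrease, so we reach $Z$ in at most $k+1$ steps. Telescoping gives
$$\Delta\le d_F(s,t)+(k+1)(k+3)\delta.\tag{10}$$

*All scales.* Take $N=\lceil2(k+1)(k+3)/\varepsilon\rceil$. Build the structure for each $\Lambda=2^i$ with $0\le i\le\lceil\log_2(nW)\rceil$, using $\delta=\Lambda/N$. Return the least $\Delta$ over all scales.

No scale underestimates, so the answer is $\infty$ when $d_F(s,t)=\infty$. Otherwise some scale has $d_F(s,t)\le\Lambda<2d_F(s,t)$. At that scale, the error in (10) is at most $\varepsilon\Lambda/2\le\varepsilon d_F(s,t)$. ∎

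*Proof of Theorem 3.* For (a), assume $|S|\le|T|$ by symmetry. Build the oracle of Theorem 2 for every source in $S$, and use these together as the DSO in Theorem 1. The stretch is $(1+\varepsilon)^2$. The space bound follows from $|S||T|\le n|S|$.

For (b), fix $s_0\in S$ and $t_0\in T$, and put
$$X=\max\Big\{\max_{t\in T}d_F(s_0,t),\ \max_{s\in S}d_F(s,t_0)\Big\}.$$
As in the static 3-approximation of [14], the inequality
$$d_F(s,t)\le d_F(s,t_0)+d_F(t_0,s_0)+d_F(s_0,t)$$
gives $X\le D_F\le3X$. Two instances of (a), each with one side a singleton, approximate $X$. Return three times the estimate.

For (c), $D_F$ lies between $\max_{t\in T}d_F(s_0,t)$ and twice that value. Apply (a) to $(\{s_0\},T)$ and double its answer.

In each part, rescale $\varepsilon$ by a constant. ∎

**Preprocessing.** Each step in Lemmas 9–11 can be carried out by enumerating the failure sets and computing shortest paths. The probabilities in those lemmas are frequencies in explicit families. We may assume $f\le n^2$, so the total time is $(n/\varepsilon)^{O(f)}$. Randomness is needed only in Lemma 7, whose output is verified.

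## 7. The lower bound

*Proof of Theorem 4.* Take $S$ and $T$ disjoint, with $|S|\le|T|$. Put
$$L=\left\lfloor\frac n{|S|+|T|}\right\rfloor-2 .$$
Since $n/(|S|+|T|)\ge3$, we have $L\ge n/(4(|S|+|T|))$.

For each $v\in S\cup T$, create a separate path $v=v^0,v^1,\dots,v^{L+1}$ with unit weights. Attach any unused vertices as leaves. Choose an integer $w=O(n)$ with
$$\alpha(w+L+1)<3w .$$

For $(s,t)\in S\times T$ and $0\le j\le L+1$, *rung $j$* of $(s,t)$ is the edge $s^jt^{L+1-j}$ of weight $w$. Rungs $0$ and $L+1$ are always present. Each other rung is present or absent according to one input bit. The number of bits is $|S||T|L\ge n|S|/8$.

To read the bit of rung $i$ of $(s,t)$, where $1\le i\le L$, query
$$F=\{\,s^is^{i+1},\ \ t^{L+1-i}t^{L+2-i}\,\}.$$

Every other pair $(s',t')$ remains at distance at most $w+L+1$. If $t'\ne t$, use its rung $0$ and the intact path of $t'$. Otherwise $s'\ne s$, and we use the intact path of $s'$ and rung $L+1$.

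If rung $i$ is present, then also $d_F(s,t)\le w+L+1$. So $D_F\le w+L+1$.

Suppose rung $i$ is absent. Every $s$–$t$ path uses an odd number of rungs. A path in $G-F$ with exactly one rung would use a rung $j$ of $(s,t)$ with $j\le i$ and $L+1-j\le L+1-i$. This forces $j=i$, which is impossible. So $D_F\ge3w$.

An oracle with stretch $\alpha$ distinguishes these two cases. It therefore determines all the bits, and needs $\Omega(n|S|)$ bits on some input.

For arbitrary finite stretch, use the construction for a single pair $(s,t)$ with $L=\Theta(n)$. Attach the other vertices of $S$ as leaves at $s$, and those of $T$ as leaves at $t$.

Under the query above, rungs $j<i$ join the prefix of the path of $s$ to the suffix of the path of $t$. Rungs $j>i$ join the other two pieces. Thus $D_F$ is finite exactly when rung $i$ is present, and $\Omega(n)$ bits are required. ∎

## 8. Open questions

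Our bounds do not settle stretch exactly 1 or exactly 3. We also leave open whether Theorems 1 and 2 can be achieved with preprocessing time $\lambda n^{O(1)}$.
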